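\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Had}{{\cal H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A short construction of difference sets in nonabelian 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Difference sets in $2$-groups are well understood when the group is abelian, and much less so when it is not.
Applebaum, Clikeman, Davis, Dillon, Jedwab, Rabbani, Smith, and Yolland showed that a group of order $2^{2d+2}$ contains a difference set whenever it has a normal abelian subgroup of index~$2^r$, rank~$r$, and exponent at most~$2^{d-r+2}$.
Their proof combines a four-part polynomial recursion for signature sets with a theorem of Drisko.
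We give a short, self-contained proof.
The recursion is replaced by a single coordinate-free step that treats one character at a time, and the required case of Drisko's theorem is proved directly by an augmenting path.
The same argument contains Kraemer's existence theorem for abelian $2$-groups.
\end{abstract}

\section{Motivation and Overview}
\label{sec:intro}

The study of difference sets began with Singer's examples in cyclic groups~\cite{singer}, and its basic problem is to decide which groups contain one. This paper concerns groups whose order is a power of~$2$.

A $(v,k,\lambda)$ \emph{difference set} in a group $G$ of order $v$ is a $k$-subset $P$ such that every nonidentity element of $G$ can be written as $xy^{-1}$, with $x,y \in P$, in exactly $\lambda$ ways. It is \emph{Hadamard} if $v = 4(k-\lambda)$. As in \cite{source}, we write $\Had$ for the class of groups containing a Hadamard difference set. All groups in this paper are finite.

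We identify an integer-valued function $F$ on a subgroup of $G$ with the element $\sum_g F(g)g$ of the group ring~$\Z G$, and put $F^{(-1)} = \sum_g F(g)g^{-1}$. To show that $G \in \Had$, it is enough to find a $\{\pm1\}$-valued function $D$ on $G$ with
\begin{equation}
\label{eqn:had}
DD^{(-1)} = |G|.
\end{equation}
Indeed, let $P$ be the $k$-subset on which $D=-1$, and identify a subset of $G$ with the sum of its elements. Then $D = G-2P$, and \eqref{eqn:had} becomes $PP^{(-1)} = \frac{v}{4} + (k-\frac{v}{4})G$.

Turyn~\cite{turyn} showed that an abelian group of order $2^{2d+2}$ in $\Had$ has exponent at most~$2^{d+2}$. After work of Davis~\cite{davis} and others, Kraemer proved the converse.

\begin{thm}[Kraemer 1993 \cite{kraemer}]
\label{thm:kraemer}
Every abelian group of order $2^{2d+2}$ and exponent at most $2^{d+2}$ belongs to~$\Had$.
\end{thm}

In a different direction, Dillon~\cite{dillon} adapted McFarland's hyperplane construction~\cite{mcfarland} to groups with a large central elementary abelian subgroup. Drisko confirmed Dillon's conjecture that a normal subgroup suffices.

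\begin{thm}[Drisko 1998 \cite{drisko}]
\label{thm:drisko}
Every group of order $2^{2d+2}$ having a normal subgroup isomorphic to $C_2^{d+1}$ belongs to~$\Had$.
\end{thm}

The main result of \cite{source} joins these two lines of work. It covers 54,633 of the 56,092 groups of order~256.

\begin{thm}[Applebaum et al.\ 2023 \cite{source}]
\label{thm:source}
Suppose that $d \ge 1$ and $2 \le r \le d+1$. Every group of order $2^{2d+2}$ having a normal abelian subgroup of index~$2^r$, rank~$r$, and exponent at most $2^{d-r+2}$ belongs to~$\Had$.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:source}. By a \emph{character} of an abelian group $E$ we shall always mean a homomorphism $\chi: E \to \{\pm1\}$, regarded also as the element $\sum_{e\in E} \chi(e)e$ of~$\Z E$. We do not assume that $E$ is elementary abelian. Since $e\chi = \chi(e)\chi$ for $e \in E$, characters $\chi,\psi$ of $E$ satisfy
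\begin{equation}
\label{eqn:orth}
\chi^{(-1)} = \chi, \qquad \chi^2 = |E|\chi, \qquad \chi\psi = 0 \quad \mbox{if $\chi \ne \psi$}.
\end{equation}
If $E \cong C_2^r$, then the set $\widehat E$ of characters has size $2^r$, and each nonidentity element of $E$ is mapped to $-1$ by half of the characters. Therefore
\begin{equation}
\label{eqn:sum}
\sum_{\chi \in \widehat E} \chi = 2^r \quad \mbox{when $E \cong C_2^r$}.
\end{equation}
The idea behind the simplification can be seen in a small case.

\begin{example}
\label{ex:C42}
Let $K = \langle x,y \rangle \cong C_4^2$, and consider the character $\chi = (1-x^2)(1-y^2)$ of $E = \langle x^2,y^2\rangle$. The element $t = xy$ lies outside $E$ and satisfies $\chi(t^2)=1$. Hence $(1+t)\chi$ and $(1-t)\chi$ are characters of the larger subgroup $\langle E,t \rangle \cong C_4 \times C_2$. Placing them on the two cosets of this subgroup gives the $\{\pm1\}$-valued function
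\[
B = (1+t)\chi + x(1-t)\chi
\]
on $K$, and \eqref{eqn:orth} shows that $BB^{(-1)} = 8(1+t)\chi + 8(1-t)\chi = 16\chi$.
\end{example}

We shall see that this step can be iterated, provided the subgroup carrying the character is allowed to cease being elementary abelian. It leads to the following form of the theorem.

\begin{thm}[Main Result]
\label{thm:main}
Suppose that $d \ge 0$ and $0 \le r \le d+1$. Let $G$ be a group of order $2^{2d+2}$ with subgroups $E \le K$ such that
\begin{enumerate}[$(i)$]
\item $K$ is abelian, of index $2^r$ in $G$ and of exponent at most $2^{d-r+2}$,
\item $E \cong C_2^r$ is normal in $G$.
\end{enumerate}
Then $G \in \Had$.
\end{thm}

Theorem~\ref{thm:source} follows at once: if $K$ is normal and has rank $r$, then $E = \{k \in K : k^2=1\} \cong C_2^r$ is characteristic in $K$ and so normal in~$G$. The cases $r=0$ and $r=d+1$ are Theorems~\ref{thm:kraemer} and~\ref{thm:drisko}. Although $K$ is no longer required to be normal, we do not claim that this enlarges the known part of~$\Had$.

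The outline of the construction is that of~\cite{source}: build one block on $K$ for each character of $E$, and place the blocks on suitably chosen cosets of~$K$. The difference lies in the inductive statement. In \cite[Section~3]{source}, all $2^r$ blocks are built together, and $E$ is always the largest elementary abelian subgroup of~$K$. That argument fixes a cyclic decomposition of $K$, uses four recursion formulas with substitutions of variables, verifies their supports and cross terms, and needs auxiliary results on automorphisms and direct products. We instead treat a single character of an arbitrary subgroup (Theorem~\ref{thm:block}). The induction then stays inside one group ring, and all four formulas are replaced by $B = B_+ + gB_-$.

The ingredients have other antecedents. The existence statement of Theorem~\ref{thm:block} is equivalent to Kraemer's theorem when the character is principal. Otherwise it is equivalent to the case $p=2$ of the existence part of a theorem of Ma and Schmidt~\cite{ma-schmidt} on $(p^{2c},p,p^{2c},p^{2c-1})$ relative difference sets. Lifting two blocks from quotient groups and placing them on two cosets is a small case of the building set recursion of Davis and Jedwab~\cite{unifying}; see also~\cite{jedwab}. Lemma~\ref{lem:label} is essentially Drisko's result \cite[Corollary~5]{drisko} for $p=2$. Its proof here adapts the Hungarian method~\cite{kuhn}, in the manner of the alternating path proofs of Drisko's theorem on rainbow matchings \cite{aharoni-berger,akz}. None of these results is assumed: apart from the identities above, we use only elementary facts about $2$-groups and the decomposition of an abelian group into cyclic factors.

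Section~\ref{sec:blocks} defines blocks and explains how to place them on cosets. Section~\ref{sec:proof} constructs the blocks and proves Theorem~\ref{thm:main}. Section~\ref{sec:future} records two questions.

\section{Blocks and Coset Representatives}
\label{sec:blocks}

We begin by naming the property of the function $B$ in Example~\ref{ex:C42}.

\begin{defn}
\label{defn:block}
Let $\chi$ be a character of a subgroup $E$ of an abelian group~$K$. A \emph{$\chi$-block on $K$} is a $\{\pm1\}$-valued function $B$ on $K$ that is a multiple of $\chi$ in $\Z K$ and satisfies
\[
BB^{(-1)} = |K|\chi.
\]
\end{defn}
\noindent
When $E$ is elementary abelian, the $\chi$-blocks are the products $A\chi$ in which $A$ is a signature block in the sense of~\cite{source}. The following calculation will serve both for the inductive step and for the final construction.

\begin{lemma}
\label{lem:assemble}
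Let $K$ be an abelian subgroup of index $n$ in a group $G$, with left coset representatives $g_1,\dots,g_n$. Let $\chi_1,\dots,\chi_n$ be distinct characters of a subgroup of $K$, and let $B_i$ be a $\chi_i$-block on $K$ for each~$i$. Then $D = \sum_i g_iB_i$ is $\{\pm1\}$-valued on $G$, and
\[
DD^{(-1)} = |K| \sum_i g_i\chi_i g_i^{-1}.
\]
\end{lemma}

\begin{proof}
The term $g_iB_i$ is $\{\pm1\}$-valued on $g_iK$ and zero elsewhere. For $i \ne j$, the product $B_iB_j^{(-1)}$ is a multiple of $\chi_i\chi_j = 0$. Therefore only the terms with $i=j$ survive in $DD^{(-1)} = \sum_{i,j} g_iB_iB_j^{(-1)}g_j^{-1}$.
\end{proof}

In view of \eqref{eqn:sum}, we want to pair coset representatives with characters so that the conjugates $g_i\chi_ig_i^{-1}$ are distinct. The next lemma does this.

\begin{lemma}[after Drisko \cite{drisko}]
\label{lem:label}
Let a $2$-group $G$ act on a set $S$ of size $2^r$, fixing at least one point, and let $T$ be a subset of $G$ of size~$2^r$. Then there is a bijection $s \mapsto g_s$ from $S$ to $T$ for which the points $g_s \cdot s$ are distinct.
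\end{lemma}

\begin{proof}
We label the points of $S$ with elements of $T$, one point at a time, taking larger orbits first and allowing earlier labels to change. If $s$ has label $g$, call $g \cdot s$ its \emph{target}. We keep the labels distinct and the targets distinct. Let $x_0$ be the next point to be labelled, and let its orbit $O$ have size~$n$.

At least $n$ points are still unlabelled. This is clear if $n=1$. If $n>1$, consider the points in orbits of size less than~$n$. They are all unlabelled, and they include the fixed point. Their number is divisible by $n$, because $|S|$ and the sizes of the other orbits are powers of $2$ no smaller than~$n$. This proves the claim, and since $|T|=|S|$ we may choose distinct unused labels $h_1,\dots,h_n \in T$.

For $j = 1,2,\dots$, suppose we have found distinct points $x_0,\dots,x_{j-1}$ of $O$ (so that $j \le n$), where $x_1,\dots,x_{j-1}$ are labelled and have targets $y_1,\dots,y_{j-1}$. The $j$ points $h_j \cdot x_0, \dots, h_j \cdot x_{j-1}$ are distinct, so for some index $p(j)<j$ we have
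\[
y_j := h_j \cdot x_{p(j)} \notin \{y_1,\dots,y_{j-1}\}.
\]
If $y_j$ is the target of a labelled point, then that point lies in $O$ and differs from $x_0,\dots,x_{j-1}$; call it $x_j$ and continue. Since $O$ is finite, we reach an index $j$ for which $y_j$ is not a target.

Now give $x_{p(j)}$ the label $h_j$, so that its target becomes~$y_j$. If $p(j)>0$, this vacates the target $y_{p(j)}$, and we repeat the move with $p(j)$ in place of~$j$. The indices decrease, so each move assigns an unused label and a vacant target, and the last move labels~$x_0$.
\end{proof}

This proof is an algorithm using at most $|S|^3$ evaluations of the action. It can therefore replace the exhaustive and random searches for coset representatives described in \cite[Section~5]{source}.

\section{Proof of Main Result}
\label{sec:proof}

It remains to construct the blocks. Each step of the induction doubles $E$ and halves~$K$, and the induction ends when the two meet.

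\begin{thm}
\label{thm:block}
Let $E$ be a subgroup of index $4^m$ in an abelian $2$-group $K$, and let $\chi$ be a character of $E$ with kernel~$N$. If $K/N$ has exponent at most $2^{m+1}$, then there is a $\chi$-block on~$K$.
\end{thm}

\begin{proof}
We use induction on~$m$. If $m=0$, then $K=E$ and $\chi$ itself is a $\chi$-block by~\eqref{eqn:orth}. Let $m \ge 1$, and note that $|E:N| \le 2$.

\emph{Doubling $E$.}
There is an element $t \in K \setminus E$ with $t^2 \in N$. If $N=E$, lift any involution of $K/E$. Otherwise $K/N$ has order $2^{2m+1} > 2^{m+1}$ and so is not cyclic; it therefore has an involution other than the one in $E/N$, and we lift that. Put $E' = E \cup tE$. Since $\chi(t^2)=1$, the character $\chi$ extends to two characters
\[
\chi_+ = (1+t)\chi \quad \mbox{and} \quad \chi_- = (1-t)\chi
\]
of $E'$, and both of their kernels contain~$N$.

\emph{Halving $K$.}
Since $|K/N| \le 2^{2m+1}$, a cyclic decomposition of $K/N$ has at most one factor of order~$2^{m+1}$. Hence
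\[
L = \{k \in K : k^{2^m} \in N\}
\]
has index at most $2$ in~$K$. It contains $E'$, because every element of $E'$ has its square in~$N$. Since $|K:E'| = 2^{2m-1} > 1$, there is a subgroup $K'$ of index $2$ in $K$ with $E' \le K' \le L$.

Now $|K':E'| = 4^{m-1}$, and $K'/N$ has exponent at most~$2^m$. By induction there are a $\chi_+$-block $B_+$ and a $\chi_-$-block $B_-$ on~$K'$. Choose $g \in K \setminus K'$ and put
\[
B = B_+ + gB_-.
\]
Then $B$ is a multiple of $\chi$. By Lemma~\ref{lem:assemble}, it is $\{\pm1\}$-valued on $K$ and satisfies
\[
BB^{(-1)} = |K'|(\chi_+ + \chi_-) = |K|\chi. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Put $m = d-r+1$. Then $|K:E| = 4^m$ and $K$ has exponent at most $2^{m+1}$, so Theorem~\ref{thm:block} gives a $\chi$-block $B_\chi$ on $K$ for each $\chi \in \widehat E$.

Since $E$ is normal in $G$, the conjugate $g\chi g^{-1}$ of a character of $E$ is again a character, namely $e \mapsto \chi(g^{-1}eg)$. Thus $G$ acts on the set $\widehat E$ of size $2^r$ and fixes the principal character. By Lemma~\ref{lem:label}, a set of left coset representatives for $K$ in $G$ can be indexed as $\{g_\chi : \chi \in \widehat E\}$ so that $\chi \mapsto g_\chi \chi g_\chi^{-1}$ is a permutation of~$\widehat E$. By Lemma~\ref{lem:assemble} and \eqref{eqn:sum}, the function $D = \sum_\chi g_\chi B_\chi$ is $\{\pm1\}$-valued on $G$ and satisfies
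\[
DD^{(-1)} = |K| \sum_{\chi \in \widehat E} g_\chi \chi g_\chi^{-1} = |K| \sum_{\chi \in \widehat E} \chi = 2^r|K| = |G|.
\]
This is \eqref{eqn:had}, so $G \in \Had$.
\end{proof}

The following example shows how the explicit formulas of \cite{source} arise from particular choices in the proof of Theorem~\ref{thm:block}.

\begin{example}
Let $K = \langle x,y \rangle \cong C_8^2$, $E = \langle x^4,y^4 \rangle$, and $\chi = (1-x^4)(1-y^4)$, so that $m=2$ and $N = \langle x^4y^4 \rangle$. Take $t = x^2y^2$ and $g=x$; here $K' = L = \langle x^2,xy \rangle$. At the next step take $t = xy$ for $\chi_+$ and $t = x^3y$ for $\chi_-$, with $g = x^2$ in both cases. The resulting $\chi$-block is
\[
\big((1+xy) + x^2(1-xy)\big)(1+x^2y^2)\chi + x\big((1+x^3y) + x^2(1-x^3y)\big)(1-x^2y^2)\chi,
\]
which is $A^3_{11}\chi$ in the notation of \cite[Section~3]{source}.
\end{example}

\section{Future Directions}
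\label{sec:future}

The argument above does not decide the question, posed in \cite{source}, of whether the nonexistence criteria of Turyn~\cite{turyn} and Dillon~\cite{dillon} are the only obstructions to a difference set in a group of order~$2^{2d+2}$. It suggests two more limited problems.

\begin{enumerate}[D1.]
\item
The inductive step of Theorem~\ref{thm:block} needs only a suitable $t$ and $K'$, together with an element $g \notin K'$ that commutes with~$\chi_-$. Find natural classes of nonabelian groups $K$ in which such choices can be made at every step.

\item
The choices of $t$, $K'$, and $g$ can be made separately for each character and in each branch of the recursion. Estimate the number of inequivalent difference sets that result.
\end{enumerate}

\end{document}
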